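\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathscr S}
\newcommand{\Res}{\hat{\mathscr S}}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eu}{\operatorname{eu}}

\title[Optimal resolutions of p-stratifolds]
{A direct proof of the classification of optimal resolutions of p-stratifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A. Grinberg gave conditions under which two optimal resolutions of a
$2n$-dimensional p-stratifold with isolated singularities, $n>2$, are almost
equivalent, after one stabilization if $n$ is even. Her proof rests on the stable
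classification and cancellation theorems of Kreck's modified surgery. We give a
proof that uses neither. An elementary induction produces a suitable Lagrangian,
and attaching handles along it produces an $h$-cobordism.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A p-stratifold with isolated singularities is a space that looks like a smooth
manifold away from a discrete set of points, near each of which it is a cone on a
closed manifold. To resolve it, one replaces the cones by manifolds. These
notions are due to M. Kreck. This note gives a simpler proof of the main theorem
of Grinberg \cite{G}, which compares resolutions by highly connected manifolds.
We begin with the terminology of that paper. All manifolds are smooth, and
homology has integer coefficients.

An $m$-dimensional \emph{p-stratifold with isolated singularities} is a space
$\St=N\cup_g\{x_i\}_{i\in I}$, where $N$ is an $m$-manifold and $g$ is a proper
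map from $\partial N$ to a countable discrete set. The closed manifold
$L_i=g^{-1}(x_i)$ is the \emph{link} of $x_i$. A germ of collars
$L_i\times[0,\varepsilon_i)\to N$ is part of the structure. Given a representative
of the germ, the images of $L_i\times[0,\varepsilon_i)$ and
$L_i\times[0,\varepsilon_i/2]$ are an open cone $C_i$ and a closed cone
$\overline C_i$ around $x_i$.

\begin{defn}
A \emph{resolution} of $\St$ is a proper map $p\colon\Res\to\St$ from a manifold
with the following properties. The preimage of $\St-\{x_i\}_{i\in I}$ is dense and
is mapped diffeomorphically, and for some representative of the germ the
inclusions $p^{-1}(x_i)\to p^{-1}(C_i)$ are homotopy equivalences. The resolution
is \emph{optimal} if every $p^{-1}(x_i)$ is $([m/2]-1)$-connected.
\end{defn}

We call $W_i=p^{-1}(\overline C_i)$ the \emph{piece} of the resolution at $x_i$.
It is a compact manifold, homotopy equivalent to $p^{-1}(x_i)$, whose boundary is
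identified with $L_i$ by $p$ and the collar. Shrinking the cone only removes a
collar from $W_i$. So, up to diffeomorphism rel $L_i$, the piece is independent
of the representative.

\begin{defn}
Resolutions $p\colon\Res\to\St$ and $p'\colon\Res'\to\St$ are \emph{equivalent}
if for each representative of the germ some diffeomorphism
$\varphi\colon\Res\to\Res'$ carries every $W_i$ to $W_i'$ and satisfies
$p'\varphi=p$ outside the pieces.
\end{defn}

\begin{lem}\label{pieces}
Two resolutions are equivalent if and only if $W_i$ and $W_i'$ are diffeomorphic
rel $L_i$ for all $i$.
\end{lem}

As in \cite[\S6.6]{G}, connected sums with a resolution are formed at each
singular point. Thus $\Res\cs k(S^n\times S^n)$ denotes a resolution with pieces
$W_i\cs k(S^n\times S^n)$. Its resolving map can be obtained by collapsing a
spine of each piece \cite[\S6.1]{G}, and by Lemma~\ref{pieces} the choice does not
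matter. Likewise, $\Res$ is \emph{almost equivalent} to $\Res'$ if there are
homotopy spheres $\Sigma_i$ such that the resolution with pieces $W_i\cs\Sigma_i$
is equivalent to $\Res'$.

\begin{ex}
Let $\Sigma$ be an exotic $10$-sphere \cite{KM}. Resolve both cone points of the
suspension of $S^9$ by $D^{10}$, or both by $D^{10}\cs\Sigma$. By
Lemma~\ref{pieces}, no change in just one piece makes these resolutions
equivalent. This is why a summand is allowed at every singular point. For the
statement with a single summand see Corollary~\ref{global}.
\end{ex}

\section{Classification of optimal resolutions}\label{class}

From now on $n>2$ and $\epsilon=(-1)^n$. Two more notions enter the theorem.

Let $W$ be an $(n-1)$-connected $2n$-manifold. Its normal Gauss map sends
$\pi_n(W)$ onto a subgroup $G(W)$ of the cyclic group $\pi_n(BO)$. (In \cite{G}
this subgroup is recorded by its index.) For a subgroup $G$, let $B_G\to BO$ be
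the fibration with $(n-1)$-connected total space that maps $\pi_n(B_G)$
isomorphically onto $G$ and induces isomorphisms on the higher homotopy groups.
A \emph{normal $(n-1)$-smoothing} of $W$ in $B_G$ is a lift of the normal Gauss
map that is an $n$-equivalence.

Let $M$ be a closed oriented $(n-1)$-connected $2n$-manifold, with intersection
product $x\cdot y$ on $H_n(M)=\pi_n(M)$. Every class $x$ is represented by an
embedded sphere, whose normal bundle $\nu(x)\in\pi_{n-1}(SO_n)$ depends only on
$x$ \cite{Hae,W1}.

\begin{defn}
$M$ is \emph{elementary} if the intersection product and $\nu$ both vanish on
some direct summand of $H_n(M)$ of half rank.
\end{defn}

The result we are going to prove is \cite[Thm.~11]{G}.

\begin{thm}[Grinberg]\label{main}
Let $\St$ be a $2n$-dimensional p-stratifold, $n>2$, with isolated singularities
and $(n-2)$-connected links $L_i$. Let $\Res$ and $\Res'$ be optimal resolutions
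whose pieces satisfy, for every $i\in I$:
\begin{itemize}
\item the Euler characteristics $\chi(W_i)$ and $\chi(W_i')$ are equal;
\item $G(W_i)=G(W_i')=:G_i$;
\item $W_i$ and $W_i'$ have normal $(n-1)$-smoothings in $B_{G_i}$ that agree
on $L_i$;
\item $W_i\cup_{L_i}W_i'$ is elementary.
\end{itemize}
Put $k=0$ for odd $n$ and $k=1$ for even $n$. Then $\Res\cs k(S^n\times S^n)$ is
almost equivalent to $\Res'\cs k(S^n\times S^n)$.
\end{thm}

\begin{cor}\label{global}
If moreover $I$ is finite and $\Res$ is connected, then there is one homotopy
sphere $\Sigma$ such that the ordinary connected sums of manifolds
$\Res\cs\Sigma\cs k(S^n\times S^n)$ and $\Res'\cs k(S^n\times S^n)$ are
diffeomorphic.
\end{cor}

Both follow from a statement about one pair of pieces, in which no fibration
appears.

\begin{thm}\label{local}
Let $W$ and $W'$ be compact $(n-1)$-connected $2n$-manifolds, $n>2$, with the same
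$(n-2)$-connected boundary $L$, and let $M=W\cup_LW'$. Suppose that
$\chi(W)=\chi(W')$, that $G(W)=G(W')=G(M)$, and that $M$ is elementary. Then, with
$k$ as above, there are a homotopy sphere $\Sigma$ and a diffeomorphism
\[
W\cs\Sigma\cs k(S^n\times S^n)\longrightarrow W'\cs k(S^n\times S^n)
\]
that is the identity on $L$.
\end{thm}

Grinberg shows that $M$ is $B_G$-bordant to a homotopy sphere and then quotes
Kreck \cite{Kr}. The quoted result carries most of the weight. To bound the number
of stabilizations, Kreck associates to a bordism an obstruction in a monoid
$l_{2n+1}$, proves that it decides whether the bordism can be turned into an
$h$-cobordism, and then analyses it algebraically
\cite[Thms.~4 and~5, Cor.~4]{Kr}. For odd $n$ there is earlier work of Freedman
\cite{F}. Crowley and Sixt \cite{CS} obtain cancellation from a structure theory
of these monoids, and Nagy \cite{N1,N2} refines the obstruction. These theories
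cover far more manifolds than ours.

The proof below needs no bordism group, no surgery obstruction and no
cancellation theorem, and it performs no surgery on a $(2n+1)$-manifold. Its
geometric tools are the Whitney trick and the $h$-cobordism theorem. We choose
the Lagrangian in $H_n(M)$ so well that the first bordism we build is already an
$h$-cobordism. The plan of filling in a manifold along a prescribed Lagrangian is
that of Wall's $h$-cobordisms between closed $4$-manifolds \cite{W3}, and the
surgery that kills a Lagrangian is Milnor's \cite{Mi1}.

\section{Algebraic complements}\label{alg}

We need the following standard facts about $\pi_{n-1}(SO_n)$; see \cite{Ke,W1}.
Write $\eu\colon\pi_{n-1}(SO_n)\to\Z$ for the Euler number homomorphism and $\tau$
for the class of the tangent bundle of $S^n$.
\begin{itemize}
\item[(a)] Stabilization maps $\pi_{n-1}(SO_n)$ onto the cyclic group
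$\pi_{n-1}(SO)$, with kernel generated by $\tau$. For odd $n$ we have $2\tau=0$,
and for even $n$ we have $\eu(\tau)=2$.
\item[(b)] Every element of finite order in $\pi_{n-1}(SO)$ has a preimage of the
same order.
\end{itemize}
Indeed, $\pi_{n-1}(SO)$ has torsion only for $n\equiv1,2\pmod 8$. It is then
$\Z_2$, while $\pi_{n-1}(SO_n)$ is $\Z_2\oplus\Z_2$ or $\Z\oplus\Z_2$
respectively, so (b) follows from (a).

\begin{defn}
A \emph{form} is a finitely generated free abelian group $H$ with a unimodular
$\epsilon$-symmetric product and a function $\nu\colon H\to\pi_{n-1}(SO_n)$ such
that
\begin{equation}\label{wall}
\nu(x+y)=\nu(x)+\nu(y)+(x\cdot y)\tau,\qquad x\cdot x=\eu(\nu(x)).
\end{equation}
A subgroup is \emph{null} if the product and $\nu$ vanish on it. A
\emph{Lagrangian} is a null direct summand of half rank; note that this includes
the vanishing of $\nu$. A form is \emph{elementary} if it has a Lagrangian.
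\end{defn}

By Wall \cite{W1}, $H_n(M)$ is a form for every $M$ as in \S\ref{class}. The form
of $S^n\times S^n$ is the \emph{hyperbolic plane}, which has a basis $e,f$ with
$e\cdot f=1$ and $\nu(e)=\nu(f)=0$. By \eqref{wall}, $\nu$ is additive on any
subgroup on which the product vanishes, and its stabilization
\[
s\colon H\longrightarrow\pi_{n-1}(SO)
\]
is a homomorphism. If $K$ is a Lagrangian, then $s$ factors through $H/K$, and the
product identifies $K$ with $(H/K)^*$. We call a subgroup $Z$ \emph{dual} to a
subgroup $V$ if the product induces an isomorphism $Z\to V^*$.

\begin{prop}\label{dual}
Let $H$ be an elementary form and $V$ a direct summand of half rank with
\begin{equation}\label{full}
s(V)=s(V^\perp)=s(H).
\end{equation}
If $n$ is odd, some null subgroup of $H$ is dual to $V$. If $n$ is even and
$P,P'$ are hyperbolic planes, some null subgroup of $H\perp P\perp P'$ is dual to
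$V\oplus P$.
\end{prop}

A null subgroup dual to $V$ is a Lagrangian complement of $V^\perp$. Such
complements are also what makes an obstruction in $l_{2n+1}$ elementary in Kreck's
sense, and for $s=0$ the proposition corresponds to the results on $l_{2n+1}(\Z)$
in \cite{Kr,CS}. Nagy \cite{N1} studies such complements in forms that carry a
homomorphism like $s$, and a version over $\Z_2$ is used in \cite[\S6]{KOPR}.

We treat one basis vector of $V$ at a time. For $s=0$ and even $n$,
Lemmas~\ref{one} and~\ref{partner} below are versions of the integral Witt
theorems of Wall \cite{W2} and James \cite{J}, where induction on the rank is a
familiar method; compare \cite{LP}. The point of our version is the substitution
\eqref{shear}. It carries out the inductive step for both parities of $n$ and
keeps track of $s$ at the same time.

\section{Proofs}

\subsection{Lagrangians adapted to one vector}

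\begin{lem}\label{basis}
Let $K$ be a Lagrangian of $H$, and suppose that $s(H)$ has finite order $m$. Then
$H=K\oplus F$ for a subgroup $F$ with $F\cdot F=0$ and $m\,\nu(F)=0$. In
particular, an elementary form of rank two with $s=0$ is a hyperbolic plane.
\end{lem}

\begin{proof}
Take a basis $e_i$ of $K$ and elements $f_i$ with $e_i\cdot f_j=\delta_{ij}$.
Replacing $f_i$ by $f_i-\sum_{j<i}(f_i\cdot f_j)e_j$, we achieve $f_i\cdot f_j=0$
for $i\ne j$. Adding $te_i$ to $f_i$ preserves these relations and adds $t\tau$ to
$\nu(f_i)$. By (a) and (b) we can therefore arrange $m\,\nu(f_i)=0$. Then
$f_i\cdot f_i=\eu(\nu(f_i))=0$, and we let $F$ be the span of the $f_i$.
\end{proof}

\begin{lem}\label{one}
Let $H$ be elementary of rank $2r$, with $r\ge2$ if $n$ is even. Let $v\in H$ be
primitive, and suppose that $s(v)$ generates $s(H)$. Then there is a Lagrangian
$K$ with $K\cdot v=\Z$.
\end{lem}

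\begin{proof}
Let $K_0$ be any Lagrangian. If $s(H)\cong\Z$, then $v$ is primitive in $H/K_0$
because $s(v)$ is a generator, so $K=K_0$ will do.

Otherwise write $H=K_0\oplus F$ as in Lemma~\ref{basis}. Choose a basis
$e_1,\dots,e_r$ of $K_0$ such that the $K_0$-component of $v$ is a multiple of
$e_1$. Then change $e_2,\dots,e_r$ within their span so that $e_i\cdot v=0$ for
$i\ge3$. If $f_1,\dots,f_r$ is the dual basis of $F$, then
\[
v=ce_1+df_1+qf_2,
\]
with $q=0$ if $r=1$. The hypotheses on $v$ give $\gcd(d,q,c)=\gcd(d,q,m)=1$, so
$\gcd(d,q,mc)=1$.

Let $r\ge2$. There are integers $a,b$ with
\[
m\mid b,\qquad \gcd(ad,\ aq-bc)=1.
\]
For $d=0$ this is B\'ezout's identity. For $d\ne0$ take $a=1$, and let $b$ be $m$
times the product of the primes that divide $d$ but not $q$; then each prime
factor of $d$ divides exactly one of $q$ and $bc$. Put
\[
K=\langle\, ae_1+bf_2,\ ae_2-\epsilon bf_1,\ e_3,\dots,e_r\,\rangle .
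\]
The product vanishes on $K$, and so does $\nu$, because $m\mid b$. Since $a$ and
$b$ are coprime, $K$ is a direct summand of rank $r$. The products of its first
two generators with $v$ are $ad$ and $aq-bc$, so $K\cdot v=\Z$.

Let $r=1$, so that $n$ is odd. If $d$ is odd then $\gcd(d,2mc)=1$, and if $d$ is
even then $\gcd(2d,mc)=1$. In either case we can solve $ad-bc=1$ with $m\mid b$
and $ab$ even. Then $z=ae_1+bf_1$ satisfies $z\cdot v=1$ and
$\nu(z)=b\,\nu(f_1)+ab\,\tau=0$. Take $K=\Z z$.
\end{proof}

\subsection{Proof of Proposition \ref{dual}}

A \emph{partner} of a subgroup $U\subset H$ is a subgroup $Z$ that is dual to $U$,
lies in a Lagrangian, and satisfies $s(Z^\perp)=0$.

Given a partner, the product on $U\oplus Z$ is unimodular, since $Z\cdot Z=0$ and
$Z$ is dual to $U$. With $H_1=(U\oplus Z)^\perp$ we thus have
\begin{equation}\label{split}
H=(U\oplus Z)\perp H_1,\qquad Z^\perp=Z\oplus H_1,\qquad s(H_1)=0 .
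\end{equation}
A Lagrangian $K\supset Z$ lies in $Z^\perp$, so $K=Z\oplus(K\cap H_1)$. Hence
$H_1$ is elementary. Conversely, $Z\oplus K_1$ is a Lagrangian of $H$ for every
Lagrangian $K_1$ of $H_1$.

\begin{lem}\label{partner}
Let $H$ be elementary of rank $2r$, and let $V$ be a direct summand satisfying
\eqref{full}. Suppose that $\rk V\le r$ if $n$ is odd, and that $\rk V\le r-1$ if
$n$ is even. Then $V$ has a partner.
\end{lem}

\begin{proof}
If $V=0$, take $Z=0$. Otherwise choose a nonzero element of $V$ whose image
generates $s(H)$, and write it as a multiple of a primitive element $v_1\in V$.
Then $s(v_1)$ generates $s(H)$ too. Lemma~\ref{one} gives a Lagrangian $K$ with
$H/K=\Z v_1\oplus A$ for some subgroup $A$. By adding multiples of $v_1$ to a basis
of $A$, we arrange $s(A)=0$. The element $z\in K$ with $z\cdot v_1=1$ and
$z\cdot A=0$ spans a partner of $\Z v_1$.

Extend $v_1$ to a basis of $V$. Suppose that the span $U$ of the first few basis
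vectors has a partner $Z$, and let $v$ be the next one. We construct a partner of
$U\oplus\Z v$. After subtracting an element of $U$ from $v$, we have
$v\in Z^\perp$. By \eqref{split},
\[
v=z_0+dw,\qquad z_0\in Z,\quad d\ge0,\quad w\in H_1\text{ primitive}.
\]
The rank of $H_1$ is at least $2$, and at least $4$ if $n$ is even. So
Lemma~\ref{one} gives a Lagrangian $K_1$ of $H_1$ and an element $e\in K_1$ with
$e\cdot w=1$.

If $d=1$, that is, if $v$ is primitive in $H/(U\oplus Z)$, then $Z\oplus\Z e$ is
the required partner. Indeed, it lies in $Z\oplus K_1$, its orthogonal complement
lies in $Z^\perp$, and $Z\cdot v=0$, $e\cdot U=0$, $e\cdot v=1$.

We reduce the general case to this one by changing the partner of $U$. As $v$ is
primitive in $H$, there is $y\in H$ with $v\cdot y=1$. By \eqref{full} we may
subtract an element of $V^\perp$ from $y$ to get $s(y)=0$ as well. Put
\begin{equation}\label{shear}
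\widetilde Z=\{\,z+(z\cdot y)\,e \mid z\in Z\,\}.
\end{equation}
This subgroup lies in the Lagrangian $Z\oplus K_1$, and it is dual to $U$ because
$e\cdot U=0$. If $x\in\widetilde Z^\perp$, then $x+(e\cdot x)y\in Z^\perp$, whence
$s(x)=0$. So $\widetilde Z$ is a partner of $U$.

In the decomposition $H=U\oplus\widetilde Z\oplus H_1$, the last component of $v$
is
\[
dw-(z_0\cdot y)\,e .
\]
The two coefficients are coprime, because $z_0\cdot y+d\,(w\cdot y)=v\cdot y=1$.
Also $e,w$ are part of a basis of $H_1$, because $e\cdot e=0$ and $e\cdot w=1$ make
their Gram matrix unimodular. Hence $v$ is primitive in
$H/(U\oplus\widetilde Z)$, and the case $d=1$ applies with $\widetilde Z$ in place
of $Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dual}]
For odd $n$, take a partner of $V$. For even $n$, Lemma~\ref{partner} gives a
partner $Z$ of $V$ in $H\perp P'$. The form $H_1$ in \eqref{split} then has rank
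two, so it is a hyperbolic plane by Lemma~\ref{basis}. Let $e_1,f_1$ and $e,f$ be
standard bases of $H_1$ and $P$. The subgroup
$Z\oplus\langle e+e_1,\ f-f_1\rangle$ is null and dual to $V\oplus P$.
\end{proof}

\subsection{Surgery along a Lagrangian}\label{surgery}

Let $W$ and $W'$ be compact $(n-1)$-connected $2n$-manifolds with the same
$(n-2)$-connected boundary $L$ and with $\chi(W)=\chi(W')$. By van Kampen and
Mayer--Vietoris, $M=W\cup_LW'$ is $(n-1)$-connected. Orient $M$ and put
\[
H=H_n(M),\qquad V=H_n(W),\qquad V'=H_n(W').
\]
We have $H_j(W,L)=0$ for $j<n$. By duality the reduced homology of $W$ is free and
concentrated in degree $n$, and the same holds for $W'$. Comparing Euler
characteristics, we get $\rk V=\rk V'$. Since
$H_j(M,W')\cong H_j(W,L)\cong H^{2n-j}(W)$, the sequence of the pair $(M,W')$ reads
\begin{equation}\label{seq}
0\longrightarrow V'\longrightarrow H\longrightarrow V^*\longrightarrow0,
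\end{equation}
where $H\to V^*$ is given by the intersection product. The same holds with $W$ and
$W'$ exchanged. Thus $V$ is a direct summand of $H$ of half rank, and
$V'=V^\perp$.

We use the $h$-cobordism theorem \cite{Sm,Mi2} in its standard form relative to
the boundary. Let $T$ be a compact simply connected manifold of dimension at least
six, whose boundary is the union of two simply connected manifolds $X$ and $X'$
along their common boundary $L$. If $H_*(T,X')=0$, then $X$ and $X'$ are
diffeomorphic rel $L$. (Here $T$ is viewed as a cobordism whose side is a
bicollar $L\times[0,1]$ of $L$ in $\partial T$.)

\begin{lem}\label{hcob}
If some null subgroup $Z\subset H$ is dual to $V$, then $W\cs\Sigma$ is
diffeomorphic to $W'$ rel $L$ for some homotopy sphere $\Sigma$.
\end{lem}

\begin{proof}
Represent a basis of $Z$ by embedded $n$-spheres in $M$. Their normal bundles are
trivial and their mutual intersection numbers vanish. As $M$ is simply connected
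and $n>2$, the Whitney trick \cite[\S6]{Mi2} makes them disjoint. Choose disjoint
tubular neighbourhoods with any framings, and let $\Sigma$ be the closed manifold
obtained from $M$ by surgery on them. It is simply connected, because the spheres
have codimension $n>2$ and $D^{n+1}\times S^{n-1}$ is simply connected.

Choose a $2n$-disc $D$ in the interior of $W$ that misses these neighbourhoods,
and put $M_0=M-\mathring D$. Let $T$ be the trace of the same surgeries on $M_0$,
that is, $M_0\times[0,1]$ with $(n+1)$-handles attached to $M_0\times\{1\}$. Its
boundary consists of $M_0\times\{0\}$, the tube $\partial D\times[0,1]$ and
$\Sigma-\mathring D$. After rounding corners and orienting $\Sigma$ suitably,
\[
\partial T=(W\cs\Sigma)\cup_LW'.
\]
The reduced homology of $M_0$ is $H$, in degree $n$. Up to homotopy, $T$ is $M_0$
with $(n+1)$-cells attached along a basis of $Z$. So $T$ is simply connected, and
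its reduced homology is $H/Z$, in degree $n$. Since $Z$ is dual to $V$, the
sequence \eqref{seq} gives $H=Z\oplus V'$. Therefore $H_*(T,W')=0$, and
$W\cs\Sigma$ is diffeomorphic to $W'$ rel $L$.

For $0<j<2n$ it follows that
$H_j(W)\oplus H_j(\Sigma)\cong H_j(W')\cong H_j(W)$, so $H_j(\Sigma)=0$. Hence
$\Sigma$ is a homotopy sphere.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

We keep the notation of \S\ref{surgery}. The tangent bundle of $S^n$ is stably
trivial, so $s(x)$ is the restriction of the stable tangent bundle of $M$ to a
sphere representing $x$. Up to sign, $s$ is therefore the map
$\pi_n(M)\to\pi_n(BO)=\pi_{n-1}(SO)$ induced by the normal Gauss map. The
hypothesis $G(W)=G(W')=G(M)$ is thus exactly \eqref{full}, and
Proposition~\ref{dual} applies.

If $n$ is odd, Lemma~\ref{hcob} finishes the proof. If $n$ is even, apply that
lemma to $W\cs(S^n\times S^n)$ and $W'\cs(S^n\times S^n)$. The form of their union
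is $H\perp P\perp P'$, and the homology of the first manifold is the subgroup
$V\oplus P$. \qed

\subsection{Proof of Lemma \ref{pieces}}

An equivalence restricts to diffeomorphisms $W_i\to W_i'$ rel $L_i$. Conversely,
suppose that such diffeomorphisms exist, and let a representative of the germ be
given. Inside its closed cones choose smaller closed cones that form a disjoint,
locally finite family. The pieces over the smaller cones are still diffeomorphic
rel boundary. By uniqueness of collars, the diffeomorphisms can be chosen equal to
$(p')^{-1}p$ near the boundary. Extend them by $(p')^{-1}p$ over the rest of
$\Res$. The resulting diffeomorphism has the required properties for the given
representative. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{global}}

The pieces are $(n-1)$-connected because the resolutions are optimal. The two
smoothings at $x_i$ fit together to a lift to $B_{G_i}$ of the normal Gauss map of
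$M_i=W_i\cup_{L_i}W_i'$. Hence
\[
G(M_i)\subset G_i=G(W_i)=G(W_i')\subset G(M_i).
\]
Theorem~\ref{local} now gives homotopy spheres $\Sigma_i$ and diffeomorphisms
\[
W_i\cs\Sigma_i\cs k(S^n\times S^n)\longrightarrow W_i'\cs k(S^n\times S^n)
\]
rel $L_i$. By Lemma~\ref{pieces}, this proves Theorem~\ref{main}.

For the corollary let $I=\{1,\dots,t\}$, and let $Y_j$ be the connected manifold
obtained from $\Res$ by replacing $W_i$ with $W_i'$ for all $i\le j$. Then
$Y_0=\Res$ and $Y_t\cong\Res'$. A connected sum may be formed anywhere in a
connected manifold, so the $j$-th diffeomorphism above gives
\[
Y_{j-1}\cs\Sigma_j\cs k(S^n\times S^n)\cong Y_j\cs k(S^n\times S^n).
\]
The corollary follows with $\Sigma=\Sigma_1\cs\cdots\cs\Sigma_t$, the summands
being suitably oriented. \qed

\end{document}
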